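\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.3cm,right=2.3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title[Planar Schr\"odinger-Poisson systems with periodic potentials]{Planar Schr\"odinger-Poisson systems with periodic potentials:\\ all exponents and all frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
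We prove that the planar Schr\"odinger-Poisson system with a bounded periodic potential and a focusing power nonlinearity has infinitely many geometrically distinct solutions for every exponent $p>2$. This was known for $p\geq4$ and positive potentials, and for $2<p<4$ and constant potentials. We impose no sign, regularity or spectral condition on the potential, and we admit general nonlinearities of subcritical growth in the sense of Trudinger-Moser. Positive solutions and ground states are also obtained, the former down to the zero mass case. As in the zero mass theory, the bound on Cerami sequences comes from the lack of scale invariance of the logarithmic kernel. Since dilations are incompatible with a periodic potential, we replace them by bounded monotone vector fields built from the marginals of the solution. This yields an a priori estimate which depends on the potential only through its $L^\infty$-norm.
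\end{abstract}

\maketitle

\section{Introduction}

This paper deals with existence and multiplicity of solutions of the planar Schr\"odinger-Poisson system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u+V(x)u+\Phi u=f(u)&\text{ in }\R^2,\\
\Delta\Phi=2\pi u^2&\text{ in }\R^2,
\end{cases}
\end{equation}
where $V$ is a bounded periodic potential and the model nonlinearity is $f(u)=\beta|u|^{p-2}u$, with $\beta\geq0$ and $p>2$. Our goal is to cover all such exponents and potentials. There are two obstacles. For $p<4$ the usual argument for bounding Palais-Smale sequences fails. Moreover, $-\Delta+V$ need not be positive, so the quadratic part of the energy gives no control of the $L^2$-norm.

\vskip0.2truecm
System \eqref{sys} describes standing waves of a self-attracting quantum density in a periodic medium. The frequency enters as an additive constant in $V$, so an assumption on the sign of $V$, or on the spectrum of $-\Delta+V$, restricts the frequency. Solving the second equation by $\Phi_u:=\ln|\cdot|\ast u^2$, one arrives at the logarithmic Choquard equation
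\begin{equation}\label{eq}
-\Delta u+V(x)u+\left(\ln|\cdot|\ast u^2\right)u=f(u)\quad\text{in }\R^2.
\end{equation}
With $F(t):=\int_0^tf$, its energy is
$$
\cI(u):=\frac12\int\left(|\nabla u|^2+Vu^2\right)+\frac14\iint\ln|x-y|\,u^2(x)u^2(y)\dd x\dd y-\int F(u),
$$
which is not defined on all of $H^1(\R^2)$. Building on Stubbe \cite{Stubbe}, Cingolani and Weth \cite{CW} worked in a log-weighted subspace. For continuous positive periodic $V$ and $p\geq4$ they found a ground state and a sequence of solutions with unbounded energies. Ground states for other nonlinearities and positive periodic potentials were then obtained in \cite{CCT} by a method of Nehari type.

Du and Weth \cite{DW} reached the range $2<p<4$ when $V$ is a positive constant. They used the Poho\v zaev identity to bound suitable Cerami sequences, in the spirit of \cite{Jeanjean97,Ruiz}. If $V$ is not constant, that identity contains $x\cdot\nabla V$, and this term has to be controlled. For example, Chen and Tang \cite{ChenTang} treat axially symmetric potentials such that $2V+x\cdot\nabla V$ is bounded below. For potential wells and unbounded potentials see \cite{DuXu1,DuXu2,MS,LYY}. However, for a nonconstant periodic $V\in C^1(\R^2)$ the function $x\cdot\nabla V$ is unbounded from both sides. To the best of our knowledge, for general periodic potentials and $2<p<4$ even the existence of one nontrivial solution has remained open; see the introduction of \cite{LYY} for a recent account of the literature.

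\vskip0.2truecm
Our starting point is the work of Bernini, Romani and Tarsi \cite{BRT} on the zero mass equation $-\Delta u+(\ln|\cdot|\ast F(u))f(u)=0$, which extends \cite{CSTW} to a nonlinear coupling. There the logarithm does the job of the missing mass term. Since it is not homogeneous, the derivative of the energy along dilations contains the square of the total charge $\int F(u)$. This bounds the charge along a specially constructed Cerami sequence, and the growing part of the kernel then bounds the weighted norm. For \eqref{eq} the corresponding formal identity is
\begin{equation}\label{formal}
\|\nabla u\|_2^2=\int\big(uf(u)-2F(u)\big)+\frac14\|u\|_2^4+\frac12\int(x\cdot\nabla V)\,u^2.
\end{equation}

We show that the quartic term in \eqref{formal} can compensate not only for a vanishing mass, but for any bounded potential. To this end we replace the vector field $x$ by a field $Y$ of size $R$, with $0\leq DY\leq\mathrm{Id}$. The potential then produces an error of order $R\|u\|_2\|\nabla u\|_2$, and no derivative of $V$ is needed. The main difficulty is that $DY$ has to be close to the identity wherever the nonlinearity is significant, and nothing is known about the location of that set. We solve it by constructing $Y$ from the two marginals of $u^2$. Monotone multipliers go back to Morawetz \cite{Morawetz}, and marginals appear in the bilinear virial identities of Planchon and Vega \cite{PV}, but we have not met the field \eqref{field} below in the literature. Since it depends on $u$, we need Cerami sequences made of exact solutions of perturbed equations. We get them from the monotonicity trick of Struwe \cite{Struwe} and Jeanjean \cite{Jeanjean99}; see also \cite{Schechter}.

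\vskip0.2truecm
Let us list our assumptions. The potential $V$ always belongs to $L^\infty(\R^2)$, and for existence we require one of the following:
\begin{itemize}
\item[$(V_p)$] $V$ is periodic with respect to a lattice of rank two;
\item[$(V_r)$] $V\circ\sR=V$ for some rotation $\sR\neq\mathrm{Id}$ about the origin.
\end{itemize}
Every even potential satisfies $(V_r)$, whatever its behaviour at infinity. We denote by $\lambda_V$ the bottom of the spectrum of $-\Delta+V$. Setting $g_j(t):=tf(t)-jF(t)$, we assume throughout the paper that
\begin{itemize}
\item[$(f_1)$] $f\in C(\R)$ is odd and $f(t)=o(t)$ as $t\to0$;
\item[$(f_{sc})$] $f(t)\e^{-\alpha t^2}\to0$ as $t\to+\infty$, for every $\alpha>0$;
\item[$(f_2)$] for both $j=3$ and $j=4$,
$$
\liminf_{t\to+\infty}\frac{g_j(t)}{t^j}\geq0\qquad\text{and}\qquad\limsup_{t\to+\infty}\frac{F(t)}{t^j+g_j^+(t)}<+\infty\,.
$$
\end{itemize}
All the model nonlinearities satisfy these conditions. Further examples are given in Section \ref{sec:cons}. We look for solutions in the space
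$$
X:=\Big\{u\in H^1(\R^2)\ \Big|\ \int\omega\,u^2<+\infty\Big\},\qquad\omega(x):=\ln(\e+|x|).
$$

\begin{Def}[Solution of \eqref{eq}]\label{def:sol}
A function $u\in X$ is a \emph{solution} of \eqref{eq} if
$$
\int\big(\nabla u\cdot\nabla\varphi+(V+\Phi_u)u\varphi\big)=\int f(u)\varphi\qquad\text{for all }\varphi\in X.
$$
It is a \emph{ground state} if it minimises $\cI$ among all nontrivial solutions.
\end{Def}

\begin{Th}[Existence for \eqref{eq}]\label{thm:main}
Assume $(f_1)$, $(f_{sc})$, $(f_2)$, and let $V\in L^\infty(\R^2)$ satisfy $(V_p)$ or $(V_r)$. Then \eqref{eq} has a sequence of solutions $u_k$ with $\cI(u_k)\to+\infty$. Moreover, it has a positive solution if either
\begin{itemize}
\item[i)] $\lambda_V>0$, or
\item[ii)] $(V_p)$ holds, $\lambda_V=0$, and $f(t)=O(t^2)$ as $t\to0$.
\end{itemize}
If $(V_p)$ holds and $\lambda_V>0$, then it has a ground state.
\end{Th}

The estimate behind this result needs no structure of the potential.

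\begin{Th}[A priori bound]\label{thm:apriori}
Assume $(f_1)$, $(f_{sc})$, $(f_2)$. For all $c,L>0$ there is $C=C(c,L,f)$ such that, if $\|V\|_\infty\leq L$, every solution of \eqref{eq} with $\cI(u)\leq c$ satisfies $\|u\|_{H^1}\leq C$.
\end{Th}

For the system with a power nonlinearity and an arbitrary coupling constant we obtain the following.

\begin{Th}[Existence for the system]\label{thm:sys}
Let $V\in L^\infty(\R^2)$ satisfy $(V_p)$, and let $\gamma>0$, $\beta\geq0$, $p>2$. Then
\begin{equation}\label{sys:model}
-\Delta u+V(x)u+\gamma\Phi u=\beta|u|^{p-2}u,\qquad\Delta\Phi=u^2\qquad\text{in }\R^2
\end{equation}
has infinitely many distributional solutions $(u,\Phi)\in X\times C^1(\R^2)$ with $\Phi=\frac1{2\pi}\ln|\cdot|\ast u^2$, no two of which are related by a lattice translation and a change of sign of $u$. There is such a solution with $u>0$ if $\lambda_V>0$, and also if $\lambda_V=0$ and $p\geq3$.
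\end{Th}

\begin{Rem}\label{rem:intro}
A few comments are in order.
\begin{enumerate}
\item Theorem \ref{thm:sys} extends the multiplicity result of \cite{CW} to $2<p<4$, and that of \cite{DW} to periodic potentials. For every $p>2$ it also allows $0$ to lie in a gap, at an edge, or in the interior of the spectrum of $-\Delta+V$.
\item Boundedness of $V$ alone does not give existence. For $V(x)=\arctan x_1$ the only solution is $u=0$; see Remark \ref{rem:nonex}.
\item Nonlinearities of critical exponential growth are not treated here, and we make no claim on positive solutions outside cases i) and ii).
\end{enumerate}
\end{Rem}

\paragraph{\textbf{Overview}} Section \ref{sec:prelim} introduces the functional setting and draws some consequences from the assumptions. In Section \ref{sec:var} we study the energy and its minimax levels. Section \ref{sec:cerami} is the core of the paper: we construct the Cerami sequences, derive the virial inequality, and prove Theorem \ref{thm:apriori}. Theorems \ref{thm:main} and \ref{thm:sys} are proved in Sections \ref{sec:exist} and \ref{sec:sys}.

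\vskip0.2truecm
\paragraph{\textbf{Notation}} Integrals without a domain are over $\R^2$, and $\|\cdot\|_q$ is the norm of $L^q(\R^2)$. We write $B_R(z)$ for the open disc of radius $R$ centred at $z$, and $t^\pm:=\max\{\pm t,0\}$. We set
$$
K(u):=\|\nabla u\|_2^2,\qquad M(u):=\|u\|_2^2,\qquad Q(u):=K(u)+\int Vu^2,\qquad\|u\|_{H^1}^2:=K(u)+M(u),
$$
and we omit the argument $u$ when it is clear. Positive constants $C$ may vary from one occurrence to the next.

\section{Functional setting, inequalities, and preliminaries}\label{sec:prelim}

\subsection{The space $X$}
The weight satisfies
\begin{equation}\label{omega}
\omega\geq1,\qquad|\nabla\omega|\leq1,\qquad\omega(x\pm y)\leq\omega(x)+\omega(y).
\end{equation}
We endow $X$ with the Hilbert norm
$$
\|u\|^2:=\|\nabla u\|_2^2+\|u\|_*^2,\qquad\|u\|_*^2:=\int\omega u^2,
$$
and denote the scalar product by $\langle\cdot,\cdot\rangle$. By \eqref{omega}, translations map $X$ into itself. Since $\int_{|x|>R}u^2\leq\|u\|_*^2/\ln(\e+R)$, Rellich's theorem and interpolation show that $X$ is compactly embedded in $L^q(\R^2)$ for $2\leq q<\infty$.

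\subsection{Known results used in the sequel}
We use the Gagliardo-Nirenberg inequality, the Hardy-Littlewood-Sobolev inequality \cite[Theorem 4.3]{LL}, and Cao's inequality \cite{Cao}, in the following forms:
\begin{gather}
\|u\|_q^q\leq C_q\,M(u)K(u)^{\frac{q-2}2},\qquad u\in H^1(\R^2),\ \ 2\leq q<\infty,\label{GN}\\
\iint\frac{|g(x)h(y)|}{|x-y|}\dd x\dd y\leq C\|g\|_{4/3}\|h\|_{4/3},\label{HLS}\\
\sup_{\|u\|_{H^1}\leq1}\int\big(\e^{2\pi u^2}-1\big)<+\infty.\label{TM}
\end{gather}
We also need the quantitative deformation lemma \cite[Lemmas 2.3 and 3.1]{Willem}.

\begin{Prop}\label{prop:def}
Let $Z$ be a Hilbert space, $J\in C^1(Z,\R)$, $S\subset Z$, $c\in\R$ and $\sigma>0$. Suppose that $\|J'(u)\|\geq8\sigma$ whenever $|J(u)-c|\leq2\sigma^2$ and $\dist(u,S)\leq2\sigma$. Then there is $\Psi\in C(Z,Z)$ such that $J\circ\Psi\leq J$, $\Psi(u)=u$ if $J(u)<c-2\sigma^2$, and $J(\Psi(u))\leq c-\sigma^2$ for all $u\in S$ with $J(u)\leq c+\sigma^2$. If $J$ is even and $S=-S$, then $\Psi$ can be chosen odd.
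\end{Prop}

\subsection{What the assumptions imply}\label{sec:cons}
\begin{enumerate}
\item[i)] The functions $F$ and $g_j$ are even, and $O(t^2)$ on bounded sets. Hence $(f_2)$ gives, for $j=3,4$, every $\delta>0$ and all $t\in\R$,
\begin{equation}\label{gj}
g_j^-(t)\leq\delta|t|^j+C_\delta t^2,\qquad F(t)\leq C\big(t^2+|t|^j+g_j^+(t)\big).
\end{equation}
\item[ii)] For large $t$ we have $(F/t^3)'=g_3/t^4\geq-1/t$, and so $F(t)\geq-Ct^3\ln t$. Therefore
\begin{equation}\label{Fbelow}
F(t)\geq-C\big(t^2+|t|^{7/2}\big)\qquad\text{for all }t\in\R.
\end{equation}
\item[iii)] For every $\alpha>0$ we have $f(t)^2\leq C_\alpha(\e^{\alpha t^2}-1)$. Taking $\alpha=2\pi/r^2$ in this bound, and using \eqref{TM} and $F(u)=\int_0^1f(su)u\dd s$, we get
\begin{equation}\label{fL2}
\|f(u)\|_2\leq C_r,\qquad\int\big(|uf(u)|+|F(u)|\big)\leq C_r\|u\|_2\qquad\text{if }\|u\|_{H^1}\leq r.
\end{equation}
\item[iv)] We have $|tf(t)|+|F(t)|\leq\delta t^2+C_\delta|t|^3(\e^{t^2}-1)^{1/2}$. By \eqref{TM} and the Cauchy-Schwarz inequality,
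\begin{equation}\label{small}
\int\big(|uf(u)|+|F(u)|\big)\leq\delta M(u)+C_\delta\|u\|_{H^1}^3\qquad\text{if }\|u\|_{H^1}\leq1.
\end{equation}
If $f(t)=O(t^2)$ at $0$, then $|F(t)|\leq C|t|^3+Ct^4(\e^{t^2}-1)^{1/2}$, and in the same way
\begin{equation}\label{small2}
\int|F(u)|\leq C\|u\|_3^3+C\|u\|_8^4\qquad\text{if }\|u\|_{H^1}\leq1.
\end{equation}
\item[v)] Condition $(f_2)$ holds in each of the following cases.
\begin{itemize}
\item $f(t)=o(t^2)$ as $t\to+\infty$, with no sign condition. This includes $f=0$.
\item $f(t)/t^{p-1}\to\beta>0$ as $t\to+\infty$, for some $p>2$. Indeed, if $p\leq j$ then $g_j=o(t^j)$ and $F=O(t^j)$, while if $p>j$ then $g_j/F\to p-j$.
\item $0<\mu F(t)\leq tf(t)$ for large $t$, with $\mu>4$. An example is $F(t)=|t|^p\e^{|t|^a}$ with $p>2$ and $0<a<2$.
\end{itemize}
\end{enumerate}

\section{The variational setting}\label{sec:var}

We split the kernel as in \cite{Stubbe,CW,CSTW,BRT}:
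\begin{equation}\label{split}
\ln r=\ln(b+r)-\ln\Big(1+\frac br\Big),\qquad b>1.
\end{equation}
Except in the proof of Lemma \ref{lem:mp} we take $b=\e$. Accordingly, let
$$
A_1(g,h):=\iint\omega(x-y)g(x)h(y)\dd x\dd y,\qquad A_2(g,h):=\iint\ln\Big(1+\frac\e{|x-y|}\Big)g(x)h(y)\dd x\dd y,
$$
and set $N_i(u):=A_i(u^2,u^2)\geq0$ and $N:=N_1-N_2$. Thus $\cI(u)=\frac12Q(u)+\frac14N(u)-\int F(u)$. By \eqref{omega}, \eqref{GN} and \eqref{HLS},
\begin{gather}
|A_1(g,h)|\leq\|\omega g\|_1\|h\|_1+\|g\|_1\|\omega h\|_1,\qquad|A_2(g,h)|\leq C\|g\|_{4/3}\|h\|_{4/3},\label{Aest}\\
N_2(u)\leq C\|u\|_{8/3}^4\leq CM^{3/2}K^{1/2}.\label{N2}
\end{gather}
Splitting $|\ln|x-y||$ into the regions $|x-y|\geq1$ and $|x-y|<1$, and using $u\in L^q$ for all $2\le q<\infty$, one also finds that for $u\in X$
\begin{equation}\label{Phi}
\Phi_u\in C^1(\R^2),\qquad|\Phi_u|\leq C(u)\,\omega,\qquad\nabla\Phi_u=\frac x{|x|^2}\ast u^2\in L^\infty(\R^2).
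\end{equation}

The next lemma turns bounds on $A_1$ into bounds on the weighted norm. It is a variant of \cite[Lemma 2.1]{CW} and \cite[Lemma 3.1]{BRT}.

\begin{Lem}\label{lem:weight}
Let $u,w\in X$ with $u\neq0$.
\begin{enumerate}
\item[(a)] There is $y\in\R^2$ such that $\|u(\cdot+y)\|_*^2\leq N_1(u)/M(u)$.
\item[(b)] $M(u)\|w\|_*^2\leq A_1(u^2,w^2)+\|u\|_*^2M(w)$.
\end{enumerate}
\end{Lem}
\begin{proof}
The mean of $y\mapsto\|u(\cdot+y)\|_*^2$ with respect to the probability measure $u^2(y)\dd y/M(u)$ equals $N_1(u)/M(u)$. This gives (a). For (b), integrate $\omega(y)\leq\omega(x-y)+\omega(x)$ against $u^2(x)w^2(y)$.
\end{proof}

\subsection{Regularity and bounded Palais-Smale sequences}
For $0\leq\eps\leq1$ we define
$$
\cI_\eps(u):=\cI(u)+\frac\eps2\|u\|^2.
$$
These functionals are even and of class $C^1$ on $X$. Indeed, by \eqref{Aest}, $N$ comes from a bounded quadrilinear form. Moreover, if $u_n\to u$ in $X$, then $f(u_n)\rightharpoonup f(u)$ in $L^2$ by \eqref{fL2}, hence $f(u_n)\to f(u)$ in $X'$ by the compact embedding. The critical points of $\cI_\eps$ are the weak solutions of
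\begin{equation}\label{eq:eps}
-(1+\eps)\Delta u+(V+\eps\omega+\Phi_u)u=f(u).
\end{equation}
By \eqref{fL2} and \eqref{Phi} they belong to $H^2_{\rm loc}(\R^2)$, and so they are continuous.

\begin{Lem}\label{lem:PS}
Let $u_n\rightharpoonup u$ in $X$ and $\cI_\eps'(u_n)\to0$ in $X'$. If $\eps>0$ or $u\neq0$, then $u_n\to u$ in $X$.
\end{Lem}
\begin{proof}
Let $w_n:=u_n-u$, so that $w_n\to0$ in $L^q$ for $2\leq q<\infty$. By \eqref{fL2} and \eqref{Aest}, the terms $\int Vu_nw_n$, $\int f(u_n)w_n$ and $A_2(u_n^2,u_nw_n)$ tend to zero. For every $R>0$,
$$
\int\omega|uw_n|\leq\ln(\e+R)\|u\|_2\|w_n\|_2+\|w_n\|_*\Big(\int_{|x|>R}\omega u^2\Big)^{1/2}.
$$
Hence $\|\omega uw_n\|_1\to0$, and $A_1(u_n^2,uw_n)\to0$ by \eqref{Aest}. It follows that
$$
o(1)=\cI_\eps'(u_n)[w_n]=\|\nabla w_n\|_2^2+\eps\|w_n\|^2+A_1(u_n^2,w_n^2)+o(1),
$$
so each of the three nonnegative terms tends to zero. If $\eps>0$ we are done. If $u\neq0$, then $M(u_n)\to M(u)>0$, and Lemma \ref{lem:weight}(b) gives $\|w_n\|_*\to0$.
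\end{proof}

\subsection{The minimax levels}
Let $Z:=X$ if $(V_p)$ holds. Otherwise $(V_r)$ holds, and we let $Z:=\{u\in X\,|\,u\circ\sR=u\}$. In the latter case $u\mapsto u\circ\sR$ is a linear isometry of $X$ which preserves $\cI_\eps$, so the gradient of $\cI_\eps$ at a point of $Z$ lies in $Z$. Thus, in both cases, critical points and Palais-Smale sequences of $\cI_\eps|_Z$ are critical points and Palais-Smale sequences of $\cI_\eps$.

For $k\geq1$ let $E_k\subset Z$ be a $k$-dimensional space of radial functions in $C^\infty_c(B_{1/4}(0))$. On $E_k$ we have $N\leq-(\ln2)M^2$, and all norms are equivalent. By \eqref{Fbelow}, $\cI_1(u)\to-\infty$ as $\|u\|\to\infty$ in $E_k$. We can therefore fix a closed ball $D_k\subset E_k$, centred at $0$, such that
$$
\cI_1(u)\leq0\quad\text{and}\quad\|u\|_{H^1}>k\qquad\text{for all }u\in\partial D_k.
$$
For the same reason there is a nonnegative $\bar u\in Z\setminus\{0\}$ with $\cI_1(\bar u)\leq0$. Let $D_0:=[0,1]$ and
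\begin{align*}
\Gamma_0&:=\{\xi\in C(D_0,Z)\,|\,\xi(0)=0,\ \xi(1)=\bar u\},\\
\Gamma_k&:=\{\xi\in C(D_k,Z)\,|\,\xi\text{ is odd and }\xi=\mathrm{id}\text{ on }\partial D_k\},\qquad k\geq1.
\end{align*}
For $k\geq0$ and $0\leq\eps\leq1$ we set
$$
c_k(\eps):=\inf_{\xi\in\Gamma_k}\max_{D_k}\,\cI_\eps\circ\xi,\qquad c_k:=c_k(0).
$$
These numbers are finite and nonnegative, and $\cI_\eps\circ\xi\leq0$ on $\partial D_k$ for all $\xi\in\Gamma_k$.

\begin{Lem}\label{lem:levels}
One has $c_k\to+\infty$ as $k\to\infty$.
\end{Lem}
\begin{proof}
Fix $\ell>0$, let $r:=2\sqrt\ell$, and consider $\Sigma:=\{u\in X\,|\,\|u\|_{H^1}=r,\ \cI(u)\leq\ell\}$. By \eqref{fL2} and \eqref{N2}, every $u\in\Sigma$ satisfies
$$
\ell\geq\cI(u)\geq2\ell+\tfrac14N_1(u)-C\|u\|_2,
$$
with $C$ independent of $u$. Hence $M(u)\geq\delta>0$ and $N_1(u)\leq C$ on $\Sigma$. By Lemma \ref{lem:weight}(a), each $u\in\Sigma$ has a translate in a set of the form
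$$
\mathcal K:=\{v\in X\,|\,\|v\|\leq C,\ M(v)\geq\delta\},
$$
which is compact in $L^2(\R^2)$.

For $\psi\in\mathcal K$ and $u\in L^2(\R^2)$ let
$$
h_\psi(u):=\sup_{y\in\R^2}\int u(\cdot+y)\psi+\inf_{y\in\R^2}\int u(\cdot+y)\psi.
$$
The map $h_\psi$ is odd, continuous on $L^2$, and translation invariant. We claim that $h_\psi(\psi)>0$. The function $y\mapsto\int\psi(\cdot+y)\psi$ is continuous, vanishes at infinity, and has maximum $M(\psi)$. It never takes the value $-M(\psi)$, because $\psi(\cdot+y)=-\psi$ is impossible for $\psi\in L^2\setminus\{0\}$. So its infimum is larger than $-M(\psi)$, which proves the claim. By compactness, finitely many sets $\{h_{\psi_i}>0\}$, $1\leq i\leq d$, cover $\mathcal K$. The odd map $h:=(h_{\psi_1},\dots,h_{\psi_d})$ then has no zero on $\Sigma$.

Let $k>\max\{d,r\}$ and $\xi\in\Gamma_k$. The set $O:=\{u\in D_k\,|\,\|\xi(u)\|_{H^1}<r\}$ is a bounded symmetric open neighbourhood of $0$ in $E_k$, and $\|\xi\|_{H^1}=r$ on $\partial O$. By the Borsuk-Ulam theorem, $h(\xi(u))=0$ for some $u\in\partial O$. Then $\xi(u)\notin\Sigma$, that is, $\cI(\xi(u))>\ell$. Hence $c_k\geq\ell$.
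\end{proof}

\begin{Lem}\label{lem:mp}
In cases i) and ii) of Theorem \ref{thm:main} one has $c_0>0$.
\end{Lem}
\begin{proof}
If $\lambda_V>0$, then $Q\geq\lambda_VM$ and $Q\geq K-\|V\|_\infty M$. So $Q(u)\geq a\|u\|_{H^1}^2$ for some $a>0$. By \eqref{small} and \eqref{N2}, $\cI(u)\geq\frac a4\|u\|_{H^1}^2$ when $\|u\|_{H^1}$ is small. Every path in $\Gamma_0$ crosses all small spheres of $H^1$, and so $c_0>0$.

In case ii), let $\psi>0$ be the principal periodic eigenfunction of $-\Delta+V$, with eigenvalue $\mu$. It is of class $C^1$ and bounded away from $0$ and $\infty$, and
$$
Q(u)=\mu M(u)+\int\psi^2|\nabla(u/\psi)|^2\qquad\text{for all }u\in H^1(\R^2).
$$
Choosing $u=\psi\,\chi(\cdot/n)$ with a cut-off function $\chi$ and $n\to\infty$, we see that $\mu=\lambda_V=0$. Applying \eqref{GN} to $u/\psi$, we obtain
$$
\|u\|_q^q\leq C_q\,M\,Q^{\frac{q-2}2},\qquad 2\leq q<\infty.
$$
Let $\tau(u):=Q(u)+M(u)^2$. If $\tau$ is small, then $\|u\|_{H^1}\leq1$, and \eqref{small2} yields
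$$
\int F(u)\leq C_*MQ^{1/2}+CM^{1/2}Q^{3/2}\leq\tfrac14Q+C_*^2M^2+C\tau^{7/4}.
$$
Now we use \eqref{split} with $\ln b=4C_*^2+1$. By \eqref{HLS},
$$
N\geq M^2\ln b-Cb\|u\|_{8/3}^4\geq(4C_*^2+1)M^2-C\tau^{5/4}.
$$
Hence $\cI(u)\geq\frac14\tau-C\tau^{5/4}$ for small $\tau$. Since $\tau$ is continuous on $X$, $\tau(0)=0$ and $\tau(\bar u)>0$, we conclude as before.
\end{proof}

\section{Construction and boundedness of Cerami sequences}\label{sec:cerami}

We call a sequence $\{u_n\}_n\subset X$ \emph{admissible} if there are $\eps_n\in[0,1]$ such that
\begin{equation}\label{adm}
\eps_n\to0,\qquad\cI_{\eps_n}'(u_n)=0,\qquad\eps_n\|u_n\|^2\to0,\qquad\sup_n\cI(u_n)<+\infty.
\end{equation}
Since $\|\cI'(u_n)\|_{X'}=\eps_n\|u_n\|$, such a sequence satisfies $(1+\|u_n\|)\|\cI'(u_n)\|_{X'}\to0$. Its advantage over an arbitrary Cerami sequence is that each term solves \eqref{eq:eps} exactly.

\begin{Prop}\label{prop:exist}
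Let $k\geq0$ be such that $c_k>0$. Then there is an admissible sequence $\{u_n\}_n\subset Z$ with $\cI(u_n)\to c_k$. If $k=0$, one can take $u_n\geq0$.
\end{Prop}
\begin{proof}
Write $c(\eps):=c_k(\eps)$. This function is nondecreasing. It tends to $c_k$ as $\eps\to0$, because each $\xi\in\Gamma_k$ has bounded image. Since $c'\in L^1(0,1)$ while $1/\eps\notin L^1(0,1)$, there are points of differentiability $\eps_n\to0^+$ with $\eps_nc'(\eps_n)\to0$.

Fix a point of differentiability $\eps\in(0,1)$. Let $S:=\{u\in Z\,|\,\|u\|^2\leq2c'(\eps)+6\}$; if $k=0$, keep in $S$ only the nonnegative functions. For small $h>0$ choose $\xi_h\in\Gamma_k$ with
$$
\max\cI_{\eps+h}\circ\xi_h\leq c(\eps+h)+h\leq c(\eps)+(c'(\eps)+2)h.
$$
If $k=0$, we replace $\xi_h$ by $|\xi_h|\in\Gamma_0$, which does not change the energy. If $u\in\xi_h(D_k)$ and $\cI_\eps(u)\geq c(\eps)-h$, then
$$
\tfrac h2\|u\|^2=\cI_{\eps+h}(u)-\cI_\eps(u)\leq(c'(\eps)+3)h,
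$$
and so $u\in S$.

We claim that for every $\sigma>0$ with $2\sigma^2<c_k$ there is $u\in Z$ such that
$$
|\cI_\eps(u)-c(\eps)|\leq2\sigma^2,\qquad\dist(u,S)\leq2\sigma,\qquad\|\cI_\eps'(u)\|_{X'}<8\sigma.
$$
Otherwise Proposition \ref{prop:def} provides a map $\Psi$, odd if $k\geq1$, and $\Psi\circ\xi_h\in\Gamma_k$. Take $h$ so small that $(c'(\eps)+2)h\leq\sigma^2$. The points of $\xi_h(D_k)$ with $\cI_\eps\geq c(\eps)-h$ are sent below the level $c(\eps)-\sigma^2$, and the energy of the other points does not increase. So $\max\cI_\eps\circ\Psi\circ\xi_h\leq c(\eps)-h$, which is impossible.

Letting $\sigma\to0$ we obtain a bounded Palais-Smale sequence. By Lemma \ref{lem:PS}, a subsequence converges to a critical point $u_\eps\in S$ of $\cI_\eps$ at level $c(\eps)$. Then $u_n:=u_{\eps_n}$ satisfies $\eps_n\|u_n\|^2\leq2\eps_nc'(\eps_n)+6\eps_n\to0$, and $\cI(u_n)=c(\eps_n)-\frac{\eps_n}2\|u_n\|^2\to c_k$.
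\end{proof}

\subsection{A virial inequality for bounded potentials}
In this subsection and in the next one, $V$ is any function in $L^\infty(\R^2)$. For a Lipschitz vector field $Y$ we define
$$
\cG_Y(u):=\iint\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^2}\,u^2(x)u^2(y)\dd x\dd y.
$$
For $Y(x)=x$ this is the quartic term $M^2$ of \eqref{formal}.

\begin{Lem}\label{lem:identity}
Let $u$ be a critical point of $\cI_\eps$. Let $Y\in C^1(\R^2,\R^2)$ be bounded with bounded derivative, set $\theta:=\frac12\dive Y$, and assume that $\theta\in H^1_{\rm loc}$ and $u\nabla\theta\in L^2$. Then
\begin{equation}\label{identity}
\begin{aligned}
\int\theta g_2(u)+\frac14\cG_Y(u)&=(1+\eps)\int\big(DY\nabla u\cdot\nabla u+u\nabla u\cdot\nabla\theta\big)\\
&\quad+\int V\big(u\,Y\cdot\nabla u+\theta u^2\big)-\frac\eps2\int u^2\,Y\cdot\nabla\omega.
\end{aligned}
\end{equation}
\end{Lem}
\begin{proof}
Let $W:=\Phi_u+\eps\omega$. By \eqref{Phi}, $|W|\leq C\omega$ and $\nabla W\in L^\infty$. Suppose first that $Y$ has compact support. Since $u\in H^2_{\rm loc}$, we may multiply \eqref{eq:eps} by $Y\cdot\nabla u$ and integrate by parts in every term except the one containing $V$:
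$$
(1+\eps)\int\big(DY\nabla u\cdot\nabla u-\theta|\nabla u|^2\big)+\int Vu\,Y\cdot\nabla u-\int\theta Wu^2-\frac12\int u^2\,Y\cdot\nabla W=-2\int\theta F(u).
$$
For general $Y$, we apply this to $\chi(\cdot/n)Y$, where $\chi\in C_c^\infty(\R^2)$ equals $1$ near the origin. These fields and their derivatives are uniformly bounded and converge pointwise to $Y$ and $DY$. So the formula persists by dominated convergence.

Next, $\theta u\in X$, and testing \eqref{eq:eps} with it gives
$$
(1+\eps)\int\big(\theta|\nabla u|^2+u\nabla u\cdot\nabla\theta\big)+\int\theta(V+W)u^2=\int\theta\,uf(u).
$$
We add the two formulas. To conclude, we observe that $\int u^2\,Y\cdot\nabla\Phi_u=\frac12\cG_Y(u)$. This follows from \eqref{Phi} by exchanging $x$ and $y$ in the double integral, which converges absolutely by \eqref{HLS}.
\end{proof}

\begin{Rem}\label{rem:nonex}
With $\eps=0$ and $Y=(1,0)$, \eqref{identity} reads $\int Vu\,\partial_1u=0$. For $V=\arctan x_1$ this means $\int u^2/(1+x_1^2)=0$, so $u=0$.
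\end{Rem}

The following inequality is our substitute for the Poho\v zaev identity.

\begin{Prop}\label{prop:virial}
Let $\|V\|_\infty\leq L$ and $0\leq\eps\leq1$, and let $u\neq0$ be a critical point of $\cI_\eps$. For every $R\geq1$ and $z\in\R^2$ there is a continuous function $\theta:\R^2\to[0,1]$ such that
\begin{gather}
\int(1-\theta)u^4\leq\frac{M\sqrt{MK}}R,\label{vir1}\\
\int\theta g_2(u)+\frac14\Big(\int_{B_R(z)}u^2\Big)^2\leq(1+\eps)K+C_0R\big(\sqrt{MK}+M\big),\label{vir2}
\end{gather}
where $C_0$ depends only on $L$.
\end{Prop}
\begin{proof}
Consider the marginals
$$
\rho_1(t):=\int_\R u^2(t,s)\dd s,\qquad\kappa_1(t):=\int_\R|\partial_1u(t,s)|^2\dd s,
$$
and define $\rho_2,\kappa_2$ by exchanging the two variables. Then $\rho_i\in W^{1,1}(\R)$, so $\rho_i$ is continuous and bounded. Moreover $\rho_1'=2\int_\R u\,\partial_1u\dd s$, and similarly for $\rho_2$. Hence
\begin{equation}\label{marg}
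(\rho_i')^2\leq4\rho_i\kappa_i,\qquad\int_\R\rho_i=M,\qquad\int_\R(\kappa_1+\kappa_2)=K,\qquad\int_\R|\rho_i'|\leq2\sqrt{MK}.
\end{equation}
Let $\Lambda:=M/R$ and $\zeta_i(t):=\min\{1,(|t-z_i|-R)^+\}$. We define
\begin{equation}\label{field}
\theta_i(t):=1-\frac{\Lambda\,\zeta_i(t)}{\Lambda+\rho_i(t)}\in[0,1],\qquad Y(x):=\Big(\int_{-\infty}^{x_1}\theta_1,\ \int_{-\infty}^{x_2}\theta_2\Big).
\end{equation}
Then $DY=\operatorname{diag}(\theta_1(x_1),\theta_2(x_2))$ and $\theta=\frac12\dive Y=\frac12(\theta_1(x_1)+\theta_2(x_2))$. Since $\theta_i\leq(1-\zeta_i)+\rho_i/\Lambda$, we have $\int_\R\theta_i\leq3R+2\leq5R$. Thus
\begin{equation}\label{Ybound}
|Y|\leq8R.
\end{equation}
Furthermore,
\begin{equation}\label{thetaprime}
\theta_i'=\frac{\Lambda\zeta_i\,\rho_i'}{(\Lambda+\rho_i)^2}-\frac{\Lambda\,\zeta_i'}{\Lambda+\rho_i}.
\end{equation}
By \eqref{marg} and the boundedness of $\rho_i$, we have $\theta_i'\in L^2(\R)$ and $\int_\R\rho_i(\theta_i')^2<\infty$. So Lemma \ref{lem:identity} applies to $Y$.

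\vskip0.1truecm
\noindent\textbf{Step 1.} \emph{Proof of \eqref{vir1}.} For a.e. $t$ one has $\sup_su^2(t,s)\leq\int_\R|u\,\partial_2u|(t,s)\dd s$. Since $(1-\theta_1)\rho_1\leq\Lambda$,
$$
\int(1-\theta_1(x_1))\,u^4\leq\int_\R(1-\theta_1(t))\rho_1(t)\sup_su^2(t,s)\dd t\leq\Lambda\int|u\,\partial_2u|\leq\Lambda\sqrt{MK}.
$$
The same bound holds for $\theta_2$, and \eqref{vir1} follows.

\vskip0.1truecm
\noindent\textbf{Step 2.} \emph{The kinetic term.} By \eqref{marg} and \eqref{thetaprime},
$$
\frac14\theta_i'\rho_i'\leq\frac{\Lambda\zeta_i\,\rho_i}{(\Lambda+\rho_i)^2}\,\kappa_i+\frac14|\rho_i'|\leq(1-\theta_i)\kappa_i+\frac14|\rho_i'|.
$$
Therefore
\begin{equation}\label{kinetic}
\int\big(DY\nabla u\cdot\nabla u+u\nabla u\cdot\nabla\theta\big)=\sum_{i=1}^2\int_\R\Big(\theta_i\kappa_i+\frac14\theta_i'\rho_i'\Big)\leq K+\sqrt{MK}.
\end{equation}

\vskip0.1truecm
\noindent\textbf{Step 3.} \emph{The remaining terms.} Since $\theta_i\geq0$, we have $(Y(x)-Y(y))\cdot(x-y)\geq0$ for all $x,y$. Since $\theta_i=1$ on $[z_i-R,z_i+R]$, we have $Y(x)-Y(y)=x-y$ for $x,y\in B_R(z)$. Hence
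$$
\cG_Y(u)\geq\Big(\int_{B_R(z)}u^2\Big)^2.
$$
By \eqref{Ybound}, the second line of \eqref{identity} is at most $L(8R\sqrt{MK}+M)+4RM$. Inserting these two bounds and \eqref{kinetic} into \eqref{identity}, we obtain \eqref{vir2}.
\end{proof}

\subsection{The a priori bound}
Theorem \ref{thm:apriori} is the case $\eps=0$ of the next result.

\begin{Prop}\label{prop:bound}
For all $c,L>0$ there is $C=C(c,L,f)$ with the following property. If $\|V\|_\infty\leq L$, $0\leq\eps\leq1$, and $u\in X$ satisfies
$$
\cI_\eps'(u)=0,\qquad\eps\|u\|^2\leq1,\qquad\cI(u)\leq c,
$$
then $\|u\|_{H^1}+N_1(u)\leq C$.
\end{Prop}
\begin{proof}
It suffices to bound $E:=K+M^2$. Indeed, the bound on $N_1=4\cI-2Q+N_2+4\int F(u)$ then follows from \eqref{fL2} and \eqref{N2}. Suppose by contradiction that there is a sequence $(V_n,\eps_n,u_n)$ as in the statement with $E\to+\infty$. We drop the index $n$. By definition of $E$ and by \eqref{GN},
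\begin{equation}\label{orders}
M\leq E^{1/2},\qquad\sqrt{MK}\leq E^{3/4},\qquad\|u\|_3^3\leq CM\sqrt K\leq CE.
\end{equation}
We have
$$
Q(u)+\int g_4(u)=4\cI(u)-\cI'(u)[u]=4\cI(u)+\eps\|u\|^2\leq4c+1.
$$
Since $|\int Vu^2|\leq LM=o(E)$, it follows that
\begin{equation}\label{AR}
K+\int g_4(u)\leq o(E).
\end{equation}

\vskip0.1truecm
\noindent\textbf{Step 1.} \emph{The basic inequality.} Fix $\eta\in(0,1)$. In what follows, $o(E)$ refers to $n\to\infty$ with $\eta$ fixed. Let
$$
R:=\eta E^{1/4},\qquad m:=\max_{z\in\R^2}\int_{B_R(z)}u^2.
$$
For large $n$ we have $R\geq1$, and we apply Proposition \ref{prop:virial} at a maximum point $z$. By \eqref{orders} and $\eps K\leq1$, it gives
\begin{equation}\label{virE}
\int(1-\theta)u^4\leq\frac E\eta,\qquad\int\theta g_2(u)+\frac{m^2}4\leq K+C_0\eta E+o(E).
\end{equation}
We use the first inequality in \eqref{gj} with arbitrary $\delta>0$, together with \eqref{orders} and \eqref{virE}. This yields
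\begin{equation}\label{neg}
\int g_3^-(u)=o(E),\qquad\int(1-\theta)g_4^-(u)=o(E).
\end{equation}
Now we add \eqref{AR} and the second inequality in \eqref{virE}, so that $K$ cancels. Since $g_2+g_4=2g_3$, we have $\theta g_2+g_4=2\theta g_3+(1-\theta)g_4$. In view of \eqref{neg},
\begin{equation}\label{basic}
2\int\theta g_3^+(u)+\int(1-\theta)g_4^+(u)+\frac{m^2}4\leq C_0\eta E+o(E).
\end{equation}

\vskip0.1truecm
\noindent\textbf{Step 2.} \emph{There is a constant $C_2$ such that, for large $n$,}
\begin{equation}\label{EM}
E\leq C_2M^2\qquad\text{and}\qquad N\leq C_2M^2.
\end{equation}
By \eqref{AR}, \eqref{neg} and $-g_4=F-g_3$, we have $K\leq\int\theta F(u)+o(E)$. The second inequality in \eqref{gj} with $j=3$, combined with \eqref{orders} and \eqref{basic}, gives
\begin{equation}\label{thetaF}
\int\theta F(u)\leq C_1M\sqrt K+C_1\eta E+o(E),
\end{equation}
where $C_1\geq1$ does not depend on $\eta$. In this step we choose $\eta=1/(4C_1)$. Then
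$$
K\leq\tfrac14K+C_1^2M^2+\tfrac14(K+M^2)+o(E),
$$
which proves the first bound in \eqref{EM}. Next, by \eqref{gj} with $j=4$, \eqref{virE} and \eqref{basic},
$$
\int(1-\theta)F(u)\leq C\int(1-\theta)\big(u^2+u^4+g_4^+(u)\big)\leq CE.
$$
Together with \eqref{thetaF}, this gives $\int F(u)\leq CE$. Hence $N=4\cI(u)-2Q(u)+4\int F(u)\leq CE$, and the second bound in \eqref{EM} follows after enlarging $C_2$. Note that \eqref{EM} does not involve $\eta$, and that it implies $M\to+\infty$.

\vskip0.1truecm
\noindent\textbf{Step 3.} \emph{For every fixed $\eta\in(0,1)$ one has $m\geq M/6$ for large $n$.} For large $n$ we have $R\geq\eta M^{1/2}\geq M^{1/4}>1$. With respect to the measure $u^2(x)u^2(y)\dd x\dd y$, the set $\{|x-y|<R\}$ has mass at most $mM$. We split the integral defining $N$ into four regions.
\begin{itemize}
\item The region $|x-y|\geq R$ contributes at least $\frac14(M^2-mM)\ln M$.
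\item The region $1\leq|x-y|<R$ gives a nonnegative contribution.
\item The region $1/M\leq|x-y|<1$ contributes at least $-mM\ln M$.
\item In the region $|x-y|<1/M$ we use $\ln r\geq-1/r$. By Young's inequality for convolutions, \eqref{GN} and \eqref{EM}, it contributes at least $-\frac{2\pi}M\|u\|_4^4\geq-CK\geq-CM^2$.
\end{itemize}
Altogether,
$$
C_2M^2\geq N\geq\tfrac14M(M-5m)\ln M-CM^2.
$$
Since $M\to+\infty$, this forces $m\geq M/6$ for large $n$.

\vskip0.1truecm
\noindent\textbf{Step 4.} \emph{Conclusion.} By \eqref{basic}, \eqref{EM} and Step 3,
$$
\frac{M^2}{144}\leq C_0C_2\,\eta M^2+o(M^2)
$$
for every fixed $\eta\in(0,1)$. As $C_0$ and $C_2$ do not depend on $\eta$, this is a contradiction when $\eta$ is small.
\end{proof}

\section{Multiplicity and positivity: Proof of Theorem \ref{thm:main}}\label{sec:exist}

We first show that admissible sequences are compact up to the translations which preserve $V$.

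\begin{Prop}\label{prop:compact}
Assume $(V_p)$ or $(V_r)$, and let $\{u_n\}_n\subset Z$ be admissible. Up to a subsequence, one of the following holds:
\begin{enumerate}
\item[(a)] $\|u_n\|_{H^1}\to0$ and $\cI(u_n)\to0$;
\item[(b)] there are $y_n\in\R^2$ with $V(\cdot+y_n)=V$ such that $u_n(\cdot+y_n)$ converges in $X$ to a nontrivial solution $u$ of \eqref{eq}, and $\cI(u_n)\to\cI(u)$.
\end{enumerate}
\end{Prop}
\begin{proof}
By Proposition \ref{prop:bound}, $\|u_n\|_{H^1}+N_1(u_n)\leq C$. Suppose that $M(u_n)\to0$ along a subsequence. From $\cI_{\eps_n}'(u_n)[u_n]=0$, \eqref{fL2} and \eqref{N2} we get
$$
K(u_n)+N_1(u_n)\leq\|V\|_\infty M(u_n)+N_2(u_n)+\int u_nf(u_n)\to0,
$$
and (a) follows.

Otherwise $M(u_n)\geq\delta>0$ for large $n$, and Lemma \ref{lem:weight}(a) provides points $y_n$ with
\begin{equation}\label{centre}
\int\omega(x-y_n)u_n^2(x)\dd x\leq C.
\end{equation}
By \eqref{omega}, this bound is stable under bounded perturbations of $y_n$. So under $(V_p)$ we may assume that $y_n$ belongs to the lattice. In the other case $u_n\circ\sR=u_n$, so \eqref{centre} also holds with $\sR y_n$ in place of $y_n$. By \eqref{omega},
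$$
\delta\,\omega(y_n-\sR y_n)\leq\int\big(\omega(x-y_n)+\omega(x-\sR y_n)\big)u_n^2(x)\dd x\leq C.
$$
Since $\mathrm{Id}-\sR$ is invertible, $\{y_n\}_n$ is bounded, and we may assume that $y_n=0$.

In both cases $V(\cdot+y_n)=V$. Hence $v_n:=u_n(\cdot+y_n)$ satisfies $\cI(v_n)=\cI(u_n)$, and it is bounded in $X$ by \eqref{centre}. Up to a subsequence, $v_n\rightharpoonup u$ in $X$, and $M(u)\geq\delta$ by the compact embedding.

It remains to check that $\cI'(v_n)\to0$, because the norm of $X$ is not translation invariant. By \eqref{omega} and \eqref{centre},
$$
\delta\,\omega(y_n)\leq\int\big(\omega(x)+\omega(x-y_n)\big)u_n^2(x)\dd x\leq\|u_n\|^2+C.
$$
Thus, for every $\varphi\in X$,
$$
\|\varphi(\cdot-y_n)\|^2\leq(1+\omega(y_n))\|\varphi\|^2\leq C(1+\|u_n\|)^2\|\varphi\|^2.
$$
Since $\cI'(v_n)[\varphi]=\cI'(u_n)[\varphi(\cdot-y_n)]=-\eps_n\langle u_n,\varphi(\cdot-y_n)\rangle$, we deduce from \eqref{adm} that
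$$
\|\cI'(v_n)\|_{X'}\leq C\eps_n\|u_n\|(1+\|u_n\|)\to0.
$$
By Lemma \ref{lem:PS}, $v_n\to u$ in $X$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Multiplicity.} By Lemma \ref{lem:levels}, $c_k\to+\infty$. For each $k$ with $c_k>0$, Proposition \ref{prop:exist} gives an admissible sequence in $Z$ at level $c_k$. Alternative (a) of Proposition \ref{prop:compact} is excluded because $c_k\neq0$. So there is a solution $u_k$ with $\cI(u_k)=c_k$.

\emph{Positive solutions.} In cases i) and ii) we have $c_0>0$ by Lemma \ref{lem:mp}. The same argument with $k=0$ yields a nontrivial solution $u\geq0$. It is continuous and solves $-\Delta u+a(x)u=0$, where $a:=V+\Phi_u-f(u)/u$ and $f(u)/u:=0$ on $\{u=0\}$. The coefficient $a$ is locally bounded, so $u>0$ by Harnack's inequality \cite[Theorem 8.20]{GT}.

\emph{Ground states.} Assume $(V_p)$ and $\lambda_V>0$, so that $Z=X$. Every solution satisfies $Q(u)\leq N_2(u)+\int uf(u)$. Since $Q$ is coercive on $H^1$, \eqref{small} and \eqref{N2} show that nontrivial solutions are bounded away from $0$ in $H^1$. The set of nontrivial solutions is nonempty, and a minimising sequence for $\cI$ in this set is admissible with $\eps_n=0$. For this sequence (a) is impossible, and the limit in (b) is a ground state.
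\end{proof}

\section{From the equation to the system: Proof of Theorem \ref{thm:sys}}\label{sec:sys}

Let $s:=\sqrt{2\pi/\gamma}$ and $f(t):=\beta s^{p-2}|t|^{p-2}t$. By item v) of Section \ref{sec:cons}, $f$ satisfies our assumptions for all $\beta\geq0$ and $p>2$. Moreover $f(t)=O(t^2)$ at $0$ if $p\geq3$. Given a solution $w$ of \eqref{eq}, set
$$
u:=sw,\qquad\Phi:=\frac1{2\pi}\ln|\cdot|\ast u^2=\frac1\gamma\,\Phi_w.
$$
By \eqref{Phi}, $\Phi\in C^1(\R^2)$. Since $\frac1{2\pi}\ln|\cdot|$ is the fundamental solution of the Laplacian and $\omega u^2\in L^1$, Fubini's theorem gives $\Delta\Phi=u^2$ in the sense of distributions. Multiplying \eqref{eq} by $s$, we obtain the first equation of \eqref{sys:model}.

The functional $\cI$ is even and invariant under lattice translations. Solutions with different energies are therefore not related by these symmetries, and all the assertions follow from Theorem \ref{thm:main}. \qed

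\end{document}
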